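\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,enumerate,geometry}
\usepackage[unicode=true,colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\Gm}{\mathbb{G}_m}

\begin{document}

\title{The Kegel--Wielandt theorem for group schemes and skew braces}
\author{Claude}
\date{Autonomous unpublished manuscript}

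\begin{abstract}
By the Kegel--Wielandt theorem, a finite product of two nilpotent groups is solvable. We determine how far this holds for affine group schemes of finite type, with no smoothness or separability hypothesis. It is true in every characteristic other than $2$. In characteristic $2$ there is exactly one obstruction, a group scheme of order $32$. It follows that, apart from this obstruction, a skew brace scheme with nilpotent multiplicative group has solvable additive group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p\geq 0$. An \emph{algebraic group} will mean an affine group scheme of finite type over $k$, not necessarily smooth. Subgroups are closed subgroup schemes. We call $G$ the \emph{product} of its subgroups $A$ and $B$, and write $G=AB$, if the multiplication map $A\times B\rightarrow G$ is faithfully flat. Equivalently, for every $k$-algebra $R$, each $g\in G(R)$ can be written as $g=ab$ with $a\in A(R')$ and $b\in B(R')$ for some faithfully flat $R$-algebra $R'$. We then say that $g=ab$ holds \emph{locally}. Finite groups and finite-dimensional restricted Lie algebras can both be regarded as algebraic groups, and $G=AB$ then becomes the usual product and the usual sum, respectively.

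\vspace{2mm}

It\^{o} \cite{Ito} showed that a product of two abelian groups is metabelian. Tsang \cite{Tsang} extended this to skew braces and drew attention to the corresponding problem for nilpotent factors. Two classical results on nilpotent factors are the following.

\begin{prop}[Wielandt \cite{Wielandt}, Kegel \cite{Kegel}]\label{prop:KW}
A finite group that is a product of two nilpotent subgroups is solvable.
\end{prop}

\begin{prop}[Goto \cite{Goto} for $p=0$, Panyukov \cite{Panyukov} for $p>2$]\label{prop:Lie}
If $p\neq 2$, then a finite-dimensional Lie algebra that is a sum of two nilpotent subalgebras is solvable.
\end{prop}

Kegel \cite{Kegel2} also treated linear groups, and Zusmanovich \cite{Zus} gave an independent proof of Proposition \ref{prop:Lie} for $p>5$. Petravchuk \cite{Petravchuk} found that Proposition \ref{prop:Lie} fails for $p=2$; see also \cite[Section 2]{Zus2}. The failure comes from the simple Lie algebra
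\[ \s=kx\oplus ky\oplus kz,\qquad [x,y]=z,\quad [y,z]=x,\quad [z,x]=y. \]
For $p=2$, let $\widehat{\s}$ be the restricted subalgebra of $\Der(\s)$ generated by $\ad\s$, and let $\Sigma$ be the group of height one with Lie algebra $\widehat{\s}$. This group has order $32$ and is not solvable, but it is a product of two nilpotent subgroups (see Section \ref{sec:examples}).

Very recently, Li, Nasybullov, and Gong \cite{LNG} used $\widehat{\s}$ to construct finite $2$-groups of unbounded derived length that are products of an abelian group and a group of class two. They also obtained a skew brace whose multiplicative group is nilpotent and whose additive group is not solvable. This settled Problems 14.43 and 19.90(b) of the Kourovka Notebook. Their finite groups are subgroups of $\Sigma(R)$ for suitable local rings $R$, so one would like to know which other group schemes can play the role of $\Sigma$.

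\vspace{2mm}

The two propositions above do not answer this question, because a factorization of a group scheme does not in general pass to its Lie algebra or to its Frobenius kernels. For example, the group $G=\alpha_{p^2}\times\alpha_p$ is the product of
\[ A=\{(a,0)\}\quad\mbox{and}\quad B=\{(b,b^p)\}, \]
and yet $\Lie A=\Lie B\neq \Lie G$. Our main results answer the question completely.

\begin{thm}\label{thm:odd}
Suppose that $p\neq 2$. Then every algebraic group that is a product of two nilpotent subgroups is solvable.
\end{thm}

\begin{thm}\label{thm:two}
Suppose that $p=2$. Then every algebraic group that is a product of two nilpotent subgroups has a subnormal series in which each factor is commutative or isomorphic to $\Sigma$.
\end{thm}

Theorem \ref{thm:odd} holds over an arbitrary field of characteristic not $2$, since one may pass to the algebraic closure. Proposition \ref{prop:KW} is used only for the group of components. We use neither Proposition \ref{prop:Lie} nor any classification of simple modular Lie algebras.

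\vspace{2mm}

A \emph{skew brace scheme} is an affine scheme $X$ of finite type over $k$ with two group structures, the additive group $(X,\cdot)$ and the multiplicative group $(X,\circ)$, such that
\[ a\circ(b\cdot c)=(a\circ b)\cdot a^{-1}\cdot(a\circ c) \]
for all points $a,b,c$. The finite reduced ones are the finite skew braces of \cite{GV}, and the finite ones correspond to the finite-dimensional cocommutative Hopf braces of \cite{AGV}. Byott \cite{Byott} proved, in the language of Hopf--Galois structures, that a finite skew brace with nilpotent multiplicative group has solvable additive group. We extend this as follows.

\begin{cor}\label{cor:brace}
Let $X$ be a skew brace scheme such that $(X,\circ)$ is nilpotent.
\begin{enumerate}[$(a)$]
\item If $p\neq 2$, then $(X,\cdot)$ is solvable.
\item If $p=2$, then $(X,\cdot)$ has a subnormal series in which each factor is commutative or isomorphic to $\Sigma$. The group $\Sigma$ itself occurs as $(X,\cdot)$.
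\end{enumerate}
\end{cor}

The idea of the proof is to compare the central diagonalizable subgroups of the two factors. In a minimal situation, we find toral elements $\tau$ and $t$, one from each factor, whose adjoint actions differ by a nilpotent operator (Section \ref{sec:toral}). This forces the weights that do not vanish on $\tau$ to be linearly independent modulo $p$. A perfect Lie algebra can be generated by such weight spaces only when $p=2$, and in that case we determine it explicitly (Sections \ref{sec:graded} and \ref{sec:proof}).

\begin{remark}
If $G$ is solvable, then the derived length of $G(R)$ is bounded independently of $R$. Hence no factorized algebraic group yields an odd analogue of the examples in \cite{LNG}. However, we obtain no bound for the derived length in terms of the classes of the factors. In particular, we do not settle Problem 14.43 for arbitrary finite groups of odd order.
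\end{remark}

\section{Basic facts about algebraic groups}

We shall use the following standard results; see \cite[Chapters II--IV]{DG} or \cite{Milne}. The identity component of $G$ is denoted by $G^0$.

\begin{enumerate}[(F1)]
\item A group is \emph{unipotent} if all of its simple modules are trivial. Unipotent groups are nilpotent, and they are closed under subgroups, quotients, and extensions. For $p>0$, their Lie algebras consist of $p$-nilpotent elements.
\item A module for a diagonalizable group is the direct sum of its weight spaces. A normal diagonalizable subgroup of a connected group is central. A group that is both diagonalizable and unipotent is trivial.
\item A connected nilpotent group $A$ has a central diagonalizable subgroup $T_A$ such that $A/T_A$ is unipotent.
\item For $p>0$, groups of height at most one are equivalent to finite-dimensional restricted Lie algebras, and their modules are the restricted modules. The $G$-stable restricted subalgebras of $\Lie G$ correspond to the normal subgroups of $G$ of height at most one. The quotient of $G$ by its $r$th Frobenius kernel $G_r$ is smooth for large $r$.
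\end{enumerate}

We also need Jacobson's form of Engel's theorem \cite[Chapter II]{Jacobson}: if a finite-dimensional Lie algebra is spanned by a set of ad-nilpotent elements that is closed under the bracket, then it is nilpotent.

\vspace{2mm}

Let $A$ be connected and nilpotent. By (F1)--(F3), every diagonalizable subgroup of $A$ lies in $T_A$. Moreover, a surjection $A\rightarrow\overline{A}$ maps $T_A$ onto $T_{\overline{A}}$. The group $T_A$ is connected, because its $k$-points are semisimple elements of the smooth connected nilpotent group $A_{\mathrm{red}}$, and these form a torus.

Suppose that $p>0$, and let $\Lambda$ be the character group of $T_A$. Then $\Lie T_A=\Hom(\Lambda,k)$. By a \emph{toral element of $A$}, we shall mean a non-zero $\tau\in\Lie T_A$ with $\tau^{[p]}=\tau$, that is, a non-zero homomorphism $\tau:\Lambda\rightarrow\mathbb{F}_p$. It spans the Lie algebra of a central subgroup $\mu(\tau)\simeq\mu_p$ of $A$, and it acts on a weight space of weight $\gamma$ as the scalar $\tau(\gamma)$. Note that $A$ has a toral element if and only if it is not unipotent.

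We write $k[\varepsilon]$ for the dual numbers, and $1+\varepsilon y\in G(k[\varepsilon])$ for the point given by $y\in\Lie G$.

\begin{lem}\label{lem:character}
Let $A_1$ be a nilpotent group, put $T=T_{A_1^0}$, and let $\chi:A_1\rightarrow\Gm^r$ be a homomorphism. Let $c\in k^r$. If $\chi(a)=1+\varepsilon c$ for some $a\in A_1(R)$, where $R$ is a faithfully flat $k[\varepsilon]$-algebra, then $c\in\Lie\chi(T)$.
\end{lem}

\begin{proof}
Membership in the closed subgroup $\chi(A_1)$ can be tested over $R$, so $c\in\Lie\chi(A_1)$. The identity component of $\chi(A_1)$ is $\chi(A_1^0)$. This equals $\chi(T)$, because $\chi(A_1^0)/\chi(T)$ is both unipotent and diagonalizable.
\end{proof}

\section{Products of algebraic groups}

In this section, let $G=AB$ be a product of two subgroups. Inversion shows that $G=BA$, and every quotient of $G$ is the product of the images of $A$ and $B$. Parts (a) and (b) of the next lemma are well-known for abstract groups \cite[Chapter 1]{AFG}.

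\begin{lem}\label{lem:basic}
The following statements hold.
\begin{enumerate}[$(a)$]
\item If $A\leq K\leq G$ and $B\leq L\leq G$, then $K\cap L=(A\cap L)(B\cap K)$.
\item If $B\leq K\leq G$, and $Z\leq K$ is normalized by $A$, then $K$ contains a normal subgroup of $G$ that contains $Z$. The same holds with $A$ and $B$ interchanged.
\item We have $G^0=A^0B^0$.
\item If $V$ is a simple $G$-module with $V^A\neq0$ and $(V^*)^B\neq 0$, then $V$ is trivial. In particular, if $A$ and $B$ are unipotent, then so is $G$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), write a point of $K\cap L$ locally as $ab$, and observe that $b\in K$ and $a\in L$. For (b), every point of $G/K$ is locally of the form $aK$ with $a$ in $A$, so $Z$ lies in the kernel of the action of $G$ on $G/K$. For (c), the group $A\times B$ acts transitively on $G$, and the orbits of $A^0\times B^0$ are open and connected. They are therefore the components of $G$.

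For (d), choose non-zero $v\in V^A$ and $f\in (V^*)^B$. Sending $w\in V$ to the function $g\mapsto f(gw)$ gives a non-zero, hence injective, module map from $V$ to the right regular module $k[G]$. Since $f(bav)=f(v)$ and $G=BA$, the image of $v$ is constant. Thus $v$ is fixed by $G$.
\end{proof}

\begin{lem}\label{lem:smooth}
If $G$ is smooth and $A,B$ are nilpotent, then $G$ is solvable.
\end{lem}

\begin{proof}
The finite group $G/G^0$ is solvable by Proposition \ref{prop:KW}. By Lemma \ref{lem:basic}(c), it suffices to exclude the case that $G$ is non-trivial and semisimple and $A,B$ are connected. Then $A_{\mathrm{red}}=S\times U_0$ with $S$ a torus and $U_0$ unipotent, and this group lies in a Borel subgroup. Let $\nu$ be the number of positive roots. At least $\dim S$ of them are non-trivial on $S$, so $\dim U_0\leq\nu-\dim S$ and $\dim A\leq\nu$. Similarly $\dim B\leq \nu$, which contradicts $\dim G>2\nu$.
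\end{proof}

\begin{assumption}
From here to the end of Section \ref{sec:toral}, we assume that $p>0$, and that $G=AB$ with $A$ and $B$ connected and nilpotent. In particular, $G$ is connected. We put $\g=\Lie G$.
\end{assumption}

\begin{lem}\label{lem:minimal}
Let $N$ be an infinitesimal minimal normal subgroup of $G$ that is not commutative, and let $I$ be a simple $G$-submodule of $\Lie N$. Then:
\begin{enumerate}[$(a)$]
\item $N$ has height one, and $I$ generates $\Lie N$ as a restricted Lie algebra;
\item $I$ is a perfect Lie algebra with trivial center;
\item $I^{T_A}=0$ or $I^{T_B}=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The submodule $I$ is an ideal of $\g$, and the restricted subalgebra that it generates is $G$-stable. So (a) follows from (F4) and minimality. In particular, $I$ is not abelian. Since $[I,I]$ and the center of $I$ are submodules, we get (b).

If both spaces in (c) were non-zero, then $(I^*)^{T_B}\neq0$ as well. The groups $A/T_A$ and $B/T_B$ are unipotent, so we would have $I^A\neq0$ and $(I^*)^B\neq0$. Lemma \ref{lem:basic}(d) would make $I$ a trivial module, contrary to (b).
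\end{proof}

For $\tau,t\in\g$, let $\langle\tau,t\rangle$ denote the restricted subalgebra that they generate. The next lemma adapts a normalizer argument of Wielandt \cite{Wielandt}.

\begin{lem}\label{lem:normalizer}
Let $\tau$ and $t$ be toral elements of $A$ and $B$, respectively, and let $H$ be the subgroup of height one with Lie algebra $\h=\langle\tau,t\rangle$. Then
\[ N_G(H)=N_A(H)N_B(H). \]
\end{lem}

\begin{proof}
Write a point of $N_G(H)$ locally as $a^{-1}b$ with $a\in A(R)$ and $b\in B(R)$. Then $\Ad(a)\h_R=\Ad(b)\h_R$, where $\h_R=R\otimes\h$. This restricted subalgebra contains $\Ad(a)\tau=\tau$ and $\Ad(b)t=t$, so it contains $\h_R$. The two are direct summands of $\g_R$ of the same rank, so they are equal. Hence $a$ and $b$ normalize $H$.
\end{proof}

\section{Toral elements of the two factors}\label{sec:toral}

We consider the following condition on the factorization $G=AB$.
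\begin{equation}\label{star}
\parbox{0.8\textwidth}{Both $A$ and $B$ have toral elements, and no toral element of $A$ commutes with a toral element of $B$.}\tag{$*$}
\end{equation}
Throughout this section, $\tau$ denotes a toral element of $A$ and $t$ a toral element of $B$. We write $C_G(\tau)$ for the stabilizer of $\tau$ in the adjoint representation. It contains $A$, and its Lie algebra is $\ker(\ad\tau)$. The operator
\[ \pi_\tau=(\ad\tau)^{p-1} \]
is the projection of $\g$ onto $[\tau,\g]$ along $\ker(\ad\tau)$. We say that $\tau$ and $t$ are \emph{linked} if $\pi_\tau-\pi_t$ is nilpotent.

\begin{lem}\label{lem:nil}
If \eqref{star} holds, then every element of $\g$ that commutes with both $\tau$ and $t$ is $p$-nilpotent.
\end{lem}

\begin{proof}
By Lemma \ref{lem:basic}(a),(c), we have
\[ (C_G(\tau)\cap C_G(t))^0=C_A(t)^0\,C_B(\tau)^0. \]
By \eqref{star}, neither factor on the right has a toral element, so both are unipotent. Their product is unipotent by Lemma \ref{lem:basic}(d).
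\end{proof}

In characteristic $2$, we can imitate the usual argument for two involutions.

\begin{prop}\label{prop:linked2}
If $p=2$ and \eqref{star} holds, then every pair $\tau,t$ is linked.
\end{prop}

\begin{proof}
Put $s=\tau+t$ and $x=[\tau,t]$. Since $\ad\tau$ and $\ad t$ are idempotent, we have $[\tau,x]=[t,x]=x$, and so $[s,x]=0$. Also $[s,\tau]=[s,t]=x$. Thus $s^{[2]}$ commutes with $\tau$ and $t$. By Lemma \ref{lem:nil}, the operator $\ad s=\pi_\tau-\pi_t$ is nilpotent.
\end{proof}

In general, we can still find one linked pair.

\begin{prop}\label{prop:linked}
If \eqref{star} holds, then some pair $\tau,t$ is linked.
\end{prop}

\begin{proof}
Call a pair $\tau,t$ \emph{congruent} if $\tau-t$ lies in a restricted ideal of $\langle\tau,t\rangle$ consisting of $p$-nilpotent elements. Such an ideal acts trivially on the composition factors of the $\langle\tau,t\rangle$-module $\g$, so a congruent pair is linked.

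Start with any pair $\tau,t$, and let $H$ and $\h$ be as in Lemma \ref{lem:normalizer}. We prove that a congruent pair exists by induction on $\dim\h$, for all factorizations satisfying \eqref{star} at once. By Lemmas \ref{lem:normalizer} and \ref{lem:basic}(c), we may replace $G,A,B$ by the identity components of the respective normalizers of $H$. This preserves \eqref{star}, and $H$ is now normal in $G$. Let $V\leq H$ be a minimal normal subgroup of $G$, and put $\vv=\Lie V$.

\vspace{2mm}

\noindent\emph{Step 1: $V$ is commutative.} Otherwise, take $I\subseteq\vv$ as in Lemma \ref{lem:minimal}. By symmetry, we may assume that $I^{T_A}=0$. Put $K=C_G(\tau)$, and let $K_0$ be the kernel of the action of $K$ on $I$. We have $K=A\,C_B(\tau)$ by Lemma \ref{lem:basic}(a). The group $C_B(\tau)$ fixes $\tau$ and $t$, so it acts trivially on $\h\supseteq I$. Hence $K=AK_0$.

It follows that $T_A$ acts trivially on $K/K_0$, and so on $\Lie K/\Lie K_0$. But $I\cap\Lie K_0=0$ because $I$ has trivial center. Therefore
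\[ I\cap\ker(\ad\tau)=I\cap\Lie K\subseteq I^{T_A}=0. \]
The eigenspaces of $\ad\tau$ now give a $\mathbb{Z}/p\mathbb{Z}$-grading of $I$ with $I_0=0$. For $i\neq0$ and any $j$, some $j+mi$ with $0\leq m<p$ is zero, so every homogeneous element is ad-nilpotent on $I$. By Jacobson's theorem, $I$ is nilpotent. This is a contradiction.

\vspace{2mm}

\noindent\emph{Step 2: $\vv^{[p]}=0$.} Since $\vv$ is abelian, $\vv^{[p]}$ is a $G$-stable restricted subalgebra, so it is $0$ or $\vv$. In the latter case $V$ is diagonalizable, and hence central by (F2). This contradicts Lemma \ref{lem:nil}.

\vspace{2mm}

Thus $V$ is unipotent. The quotient map onto $\overline{G}=G/V=\overline{A}\,\overline{B}$ therefore identifies $T_A$ with $T_{\overline{A}}$ and $T_B$ with $T_{\overline{B}}$. If $\overline{G}$ satisfies \eqref{star}, then it has a congruent pair by induction, because the images of $\tau$ and $t$ generate $\h/\vv$. The corresponding pair in $G$ is congruent by Step 2.

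\vspace{2mm}

\noindent\emph{Step 3: the case that $\overline{G}$ does not satisfy \eqref{star}.} After changing $\tau$ and $t$, we have
\[ 0\neq x=[\tau,t]\in\vv. \]
The operators $\ad\tau$ and $\ad t$ commute on $\vv$, since $\vv$ is abelian. Also $x=\pi_\tau(x)=\pi_t(x)$. Hence $x=[\tau,[t,y]]$ for some $y\in\vv$. Write $g=1-\varepsilon y\in V(k[\varepsilon])$ locally as $g=ab$. Then
\[ \Ad(a)\tau=\tau\quad\mbox{and}\quad \Ad(a)t=\Ad(g)t=t+\varepsilon[t,y], \]
and so $\Ad(a)x=(1+\varepsilon)x$. The point $a=gb^{-1}$ lies in $A\cap VB$.

Apply Lemma \ref{lem:character} to the stabilizer of the line $kx$ in $A\cap VB$ and its character on this line. We find that $A\cap VB$ contains $\mu(\tau')$ for some toral element $\tau'$ of $A$. The image of $\mu(\tau')$ in $\overline{G}$ lies in $\overline{B}$, and hence in $T_{\overline{B}}$. So there is a toral element $t'$ of $B$ with $\tau'-t'\in\vv$. The pair $\tau',t'$ is congruent by Step 2.
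\end{proof}

Let $\Lambda$ be the character group of $T_A$, and let $\g=\bigoplus_\gamma\g_\gamma$ be the weight space decomposition. Each $\g_\gamma$ is $A$-stable because $T_A$ is central. Define
\[ X(\tau)=\{\gamma\in\Lambda:\g_\gamma\neq0\mbox{ and }\tau(\gamma)\neq0\}, \]
so that $[\tau,\g]$ is the sum of the $\g_\gamma$ with $\gamma\in X(\tau)$.

\begin{prop}\label{prop:independent}
Suppose that $\tau$ and $t$ are linked. Then in every relation
\[ \sum_{\gamma\in X(\tau)}n_\gamma\gamma=0\qquad(n_\gamma\in\mathbb{Z}), \]
all of the coefficients $n_\gamma$ are divisible by $p$.
\end{prop}

\begin{proof}
Put $X=X(\tau)$, and write $t=\sum_\gamma t_\gamma$ with $t_\gamma\in\g_\gamma$. The square $(\pi_\tau-\pi_t)^2$ is nilpotent and commutes with $\pi_\tau$, and
\[ \pi_\tau\pi_t\pi_\tau=\pi_\tau-\pi_\tau(\pi_\tau-\pi_t)^2. \]
This operator is therefore invertible on $[\tau,\g]$, so $\pi_\tau$ maps $[t,\g]$ onto $[\tau,\g]$.

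Let $\gamma\in X$ and $u\in\g_\gamma$. Choose $y\in\g$ with $\pi_\tau([y,t])=u$, and write $1+\varepsilon y=ab$ locally. Then $\Ad(a)t=t+\varepsilon[y,t]$. Comparing the components with weights in $X$ gives
\begin{equation}\label{scale}
\Ad(a)t_\gamma=t_\gamma+\varepsilon u,\qquad \Ad(a)t_\delta=t_\delta\quad\mbox{for }\delta\in X\setminus\{\gamma\}.
\end{equation}
Taking $u\neq0$ shows that $t_\gamma\neq0$ for every $\gamma\in X$.

Let $A_1$ be the stabilizer in $A$ of all the lines $kt_\gamma$ with $\gamma\in X$, and let $\chi:A_1\rightarrow\Gm^X$ be its action on them. Note that $T_A\leq A_1$. Taking $u=t_\gamma$ in \eqref{scale}, we see from Lemma \ref{lem:character} that $\Lie\chi(T_A)$ contains every standard basis vector of $k^X$. The character group of $\chi(T_A)$ is the subgroup $\langle X\rangle$ of $\Lambda$. Thus, for each $\gamma\in X$, some homomorphism $\langle X\rangle\rightarrow k$ sends $\gamma$ to $1$ and the rest of $X$ to $0$. Applying it to the relation gives $p\mid n_\gamma$.
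\end{proof}

\section{A calculation in characteristic two}\label{sec:graded}

In this section, we assume that $p=2$.

\begin{lem}\label{lem:three}
Let $I=I_1\oplus I_2\oplus I_3$ be a finite-dimensional Lie algebra with
\[ [I_i,I_i]=0\quad\mbox{and}\quad[I_i,I_j]=I_l\quad\mbox{whenever }\{i,j,l\}=\{1,2,3\}. \]
Then $I$ has a nilpotent ideal $J$ such that $I/J$ is a direct sum of copies of $\s$.
\end{lem}

\begin{proof}
The operators in $\ad I_1$ commute, and their images span $W=I_2\oplus I_3$. So zero is not a generalized weight of $I_1$ on $W$. Since $k$ is infinite, some $x\in I_1$ acts invertibly on $W$. Similarly, some $y\in I_2$ acts invertibly on $I_1\oplus I_3$. Put $z=[x,y]$.

Let $C$ be the commutative algebra of operators on $W$ generated by the elements $(\ad x)^{-1}\ad x'$ with $x'\in I_1$, together with $u=(\ad x)^2$. It preserves $I_2$ and $I_3$, and it commutes with $\ad I_1$. The map
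\[ I_1\longrightarrow I_2;\quad x'\mapsto(\ad x)^{-1}[x',y] \]
is bijective, so $I_2=Cy$ and $I_3=Cz$. An element of $C$ that kills $y$ therefore kills $W$. It follows that every $c\in C$ equals $(\ad x)^{-1}\ad x'$ for a unique $x'\in I_1$, which we denote by $cx$. Then $I$ is a free $C$-module with basis $x,y,z$, and
\[ [cx,c'y]=cc'z,\qquad [cx,c'z]=cc'uy. \]

Write $[y,cz]=f(c)x$, and put $v=f(1)$. The operators $\ad y$ and $\ad(cy)$ commute. Applying them to $c'x$ gives $[cy,c'z]=f(cc')x$, and applying them to $z$ gives $f(c)=cv$. Hence
\[ [cy,c'z]=cc'vx, \]
and the bracket is $C$-bilinear. Both $u$ and $v$ are units, by the choice of $x$ and $y$.

Let $\mathfrak{r}$ be the radical of $C$. Then $J=\mathfrak{r}I$ is a nilpotent ideal. The quotient $I/J$ is a direct sum of three-dimensional algebras given by the same formulas with $u,v\in k^\times$. The basis $x/\sqrt{u}$, $y/\sqrt{v}$, $z/\sqrt{uv}$ identifies each of them with $\s$.
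\end{proof}

\section{Proof of Theorems \ref{thm:odd} and \ref{thm:two}}\label{sec:proof}

Let us call an algebraic group \emph{admissible} if it has a subnormal series whose factors are commutative or, when $p=2$, isomorphic to $\Sigma$. An extension of admissible groups is admissible. The main step is the following.

\begin{prop}\label{prop:main}
Suppose that $p>0$ and that $G=AB$ with $A$ and $B$ nilpotent. Then every infinitesimal normal subgroup $N$ of $G$ is admissible.
\end{prop}

We prove this by induction on the order of $N$, for all $G$ at once.

By Lemma \ref{lem:basic}(a), the group $AN\cap BN$ is the product of $A\cap BN$ and $B\cap AN$. We pass to this group and then to identity components. Thus we may assume that $A$ and $B$ are connected and that
\[ G=AB=AN=BN. \]
If some $1\neq M<N$ is normal in $G$, then $M$ and $N/M$ are admissible by induction. So we may assume that $N$ is a minimal normal subgroup and is not commutative.

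Choose $I\subseteq\n=\Lie N$ as in Lemma \ref{lem:minimal}. The kernel of the action of $G$ on $I$ meets $N$ trivially. After dividing by it, we may assume that $G$ acts faithfully on $I$. A normal subgroup meeting $N$ trivially centralizes $N$ and so is trivial. Hence
\begin{equation}\label{monolith}
\mbox{every non-trivial normal subgroup of $G$ contains $N$.}
\end{equation}
Such a subgroup is not solvable, because $I$ is perfect. By Lemma \ref{lem:minimal}(c) and symmetry, we may assume that
\[ I^{T_A}=0. \]
In particular, $A$ has a toral element. We keep the notation $\g$, $\Lambda$, and $X(\tau)$ of Section \ref{sec:toral}, and we put $I_\gamma=I\cap\g_\gamma$.

\begin{lem}\label{lem:starholds}
Condition \eqref{star} holds.
\end{lem}

\begin{proof}
Suppose that $B$ is unipotent. A subgroup $K\geq B$ equals $B(K\cap N)$. So every such $K$ is connected, and we may choose a maximal unipotent subgroup $U\geq B$. It does not contain $N$, so it fixes a non-zero vector of $\n/(\n\cap\Lie U)$. If $y\in\n$ represents this vector, then $1+\varepsilon y$ normalizes $U$ but does not lie in $U$. Thus $N_G(U)\neq U$.

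By Lemma \ref{lem:basic}(a),(c), we have $N_G(U)=N_A(U)^0\,U$. The maximality of $U$ implies that $N_A(U)^0$ is not unipotent, so it contains $\mu(\tau)$ for some toral element $\tau$ of $A$. By Lemma \ref{lem:basic}(b), the solvable group $\mu(\tau)U$ contains a non-trivial normal subgroup of $G$. This contradicts \eqref{monolith}, so $B$ has a toral element.

Now suppose that a toral element $\tau$ of $A$ commutes with a toral element $t$ of $B$. Then $C_G(\tau)$ contains $A$ and the central subgroup $\mu(t)$ of $B$. By Lemma \ref{lem:basic}(b) and \eqref{monolith}, it contains $N$. Then $\mu(\tau)$ acts trivially on $I$, contrary to faithfulness.
\end{proof}

\begin{lem}\label{lem:generate}
For every toral element $\tau$ of $A$, the spaces $I_\gamma$ with $\gamma\in X(\tau)$ generate the Lie algebra $I$, and $X(\tau)$ generates $\Lambda$.
\end{lem}

\begin{proof}
The sum of these spaces is $[\tau,I]$, which is non-zero by faithfulness. The subalgebra that it generates is normalized by $[\tau,I]$ and by $I\cap\ker(\ad\tau)$, so it is an ideal of $I$. It is then stable under $N$ by Lemma \ref{lem:minimal}(a). It is also stable under $A$, and hence under $G=AN$, so it equals $I$. The last claim follows because $T_A$ acts faithfully on $I$.
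\end{proof}

\subsection*{Odd characteristic}
By Proposition \ref{prop:linked}, there is a linked pair $\tau,t$. Put $X=X(\tau)$. By Proposition \ref{prop:independent}, the coefficients of any relation among elements of $X$ have sum divisible by $p$.

Let $\alpha,\beta,\gamma\in X$, and suppose that $[[I_\alpha,I_\beta],I_\gamma]\neq0$. Then $\alpha+\beta$ and $\alpha+\beta+\gamma$ are weights of $\g$. If $\alpha+\beta\in X$, then we have a relation whose coefficients have sum $1$, which is impossible. So $\tau(\alpha+\beta)=0$, and therefore $\alpha+\beta+\gamma\in X$. This gives a relation whose coefficients have sum $2$, which is impossible because $p$ is odd.

Thus all of these brackets vanish. By Lemma \ref{lem:generate}, the algebra $I$ is nilpotent. But $I$ is perfect and non-zero, so this case does not occur.

\subsection*{Characteristic two}
Let $n\geq1$ be the dimension of $\Lambda/2\Lambda$ over $\mathbb{F}_2$. The toral elements of $A$ are the non-zero linear forms on this space. By Propositions \ref{prop:linked2} and \ref{prop:independent} and Lemma \ref{lem:generate}, the set $X(\tau)$ maps bijectively onto a basis of $\Lambda/2\Lambda$ for \emph{every} such $\tau$. In particular, we have $|X(\tau)|=n$.

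If $n=1$, then $I$ is generated by a single weight space $I_\gamma$. We have $I_{m\gamma}=0$ for some $m\geq1$, because $I$ is finite-dimensional and $I^{T_A}=0$. Then $I$ is nilpotent, a contradiction. So $n\geq2$.

For $0\neq\lambda\in\Lambda/2\Lambda$, let $m(\lambda)$ be the number of distinct weights of $\g$ in the class $\lambda$, and put $M=\sum_{\lambda\neq0}m(\lambda)$. Summing $|X(\tau)|=n$ over the $2^{n-1}$ forms with $\tau(\lambda)=1$ gives
\[ 2^{n-1}n=2^{n-1}m(\lambda)+2^{n-2}(M-m(\lambda)). \]
Hence $m(\lambda)=m$ does not depend on $\lambda$, and $n=|X(\tau)|=2^{n-1}m$. This forces $n=2$ and $m=1$.

Thus $\g$ has exactly three weights $\alpha_1,\alpha_2,\alpha_3$ outside $2\Lambda$, one in each non-zero class. Put $I_i=I_{\alpha_i}$. If $0\neq\delta\in2\Lambda$, then $\alpha_i+\delta$ is not a weight, so $I_\delta$ commutes with each $I_i$. These spaces generate $I$, which has trivial center, so $I_\delta=0$. Since $I^{T_A}=0$ also, we obtain
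\[ I=I_1\oplus I_2\oplus I_3,\qquad [I_i,I_i]=0,\qquad [I_i,I_j]\subseteq I_l \]
for $\{i,j,l\}=\{1,2,3\}$. The inclusions are equalities because $I$ is perfect.

Let $J$ be the ideal given by Lemma \ref{lem:three}, and write $I/J\simeq\s^r$. Since $I$ generates $\n$ as a restricted Lie algebra, $J$ is an ideal of $\n$ and $[\n,\n]=I$. For the same reason, the image of the restricted homomorphism
\[ \n\longrightarrow\Der(I/J) \]
is $\widehat{\s}^{\,r}$. Its kernel $\mathfrak{k}$ satisfies $[\mathfrak{k},\mathfrak{k}]\subseteq I\cap\mathfrak{k}=J$, so $\mathfrak{k}$ is solvable. By (F4), the group $N$ has a solvable normal subgroup with quotient $\Sigma^r$. Hence $N$ is admissible, and Proposition \ref{prop:main} is proved. $\square$

\vspace{2mm}

We can now finish the proof of Theorems \ref{thm:odd} and \ref{thm:two}. Let $G=AB$ with $A$ and $B$ nilpotent. If $p=0$, then $G$ is smooth and Lemma \ref{lem:smooth} applies. If $p>0$, choose $r$ such that $G/G_r$ is smooth. This quotient is solvable by Lemma \ref{lem:smooth}, and $G_r$ is admissible by Proposition \ref{prop:main}. So $G$ is admissible, as required. $\square$

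\section{Skew braces and the exceptional example}\label{sec:examples}

We first recall the factorization of $\Sigma$; compare \cite{Petravchuk,Zus2,LNG}. Let $p=2$ and identify $\s$ with $\ad\s$. The derivations
\[ \xi=(\ad x)^2\quad\mbox{and}\quad\eta=(\ad y)^2 \]
are commuting idempotents with $\xi+\eta=(\ad z)^2$, and $\widehat{\s}$ has basis $x,y,z,\xi,\eta$. Put
\[ e=x+\xi,\qquad f=y+\eta,\qquad h=x+y+z. \]
A direct computation gives
\[ [e,f]=h,\qquad [h,e]=[h,f]=0,\qquad e^{[2]}=f^{[2]}=0,\qquad h^{[2]}=h. \]
Thus $\widehat{\s}$ is the direct sum of the restricted subalgebras $k\xi\oplus k\eta$ and $ke\oplus kf\oplus kh$. The corresponding subgroups are $A\simeq\mu_2\times\mu_2$ and a nilpotent group $B$ of class two and order $8$. They meet trivially, so a comparison of orders shows that multiplication is an isomorphism of schemes $A\times B\simeq\Sigma$. Since $\s$ is perfect, $\Sigma$ is not solvable. Therefore the exception in Theorem \ref{thm:two} cannot be removed.

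\begin{proof}[Proof of Corollary \ref{cor:brace}]
We use the standard correspondence between skew braces and factorizations; see \cite{SV}. The group $(X,\circ)$ acts on $(X,\cdot)$ by the automorphisms $\lambda_a(b)=a^{-1}\cdot(a\circ b)$. In
\[ G=(X,\cdot)\rtimes_\lambda(X,\circ), \]
the subgroups $\{(a,a)\}$ and $\{(1,a)\}$ are both isomorphic to $(X,\circ)$, and $G$ is their product. Part (a) follows from Theorem \ref{thm:odd}.

Now let $p=2$, and choose $r$ such that $G/G_r$ is smooth. The intersection of $(X,\cdot)$ with $G_r$ is normal in $G$, so it is admissible by Proposition \ref{prop:main}. The quotient of $(X,\cdot)$ by this intersection embeds in $G/G_r$, which is solvable by Lemma \ref{lem:smooth}. Hence $(X,\cdot)$ is admissible.

Finally, let $\Sigma=AB$ be the factorization above, and define
\[ (ab)\circ(a'b')=aa'b'b \]
for points $a,a'$ of $A$ and $b,b'$ of $B$. Since $(ab)\circ g=agb$ for every point $g$, the brace relation holds. We obtain a skew brace scheme with additive group $\Sigma$ whose multiplicative group is isomorphic to the nilpotent group $A\times B$.
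\end{proof}

\end{document}
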